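\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\tr}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Discrete Power Functions, Semi-classical Orthogonal Polynomials and
Asymptotics of Circle Patterns -- Arbitrary Rhombic Lattices}

\vspace{5mm}
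\small
\begin{quote}
The discrete power function is an isomonodromic solution of the cross-ratio equation.
It generates the circle patterns $z^a$ of square grid, hexagonal and quasicrystallic type.
Agafonov and Bobenko conjectured its behaviour at infinity for the orthogonal square grid,
and Bobenko and Its proved their formula. We prove the formula for any number of lattice
directions and any intersection angles. We also extend it to a complete asymptotic expansion,
uniform in the exponent $0<a<2$, and compute the first correction. Both refinements are new
in the orthogonal case as well. The function is identified with the squared norm of an
orthogonal polynomial for a semi-classical weight, and its defining equations with bilinear
identities at the singular points of that weight. The associated Riemann-Hilbert problem
folds to a scalar one which is a contraction at every lattice point. This gives the absence
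of singularities and the error estimates at the same time. Applications are made to the
radii of the circle patterns and to the limiting map $z^2$.
\end{quote}

\tableofcontents

\section{Introduction}

Let $0<a<2$ and let $\alpha_1,\ldots,\alpha_d$ be distinct points of the half-plane
$\HH=\{\Re\,\alpha>0\}$. The discrete power function is the map $f:\ZZ^d_{\ge0}\to\CC$
whose elementary quadrilaterals have the cross-ratios
\begin{equation}\label{cr}
 \frac{[f(n)-f(n+e_j)]\,[f(n+e_j+e_k)-f(n+e_k)]}
      {[f(n+e_j)-f(n+e_j+e_k)]\,[f(n+e_k)-f(n)]}=\frac{\alpha_j^2}{\alpha_k^2},
 \qquad j\ne k,
\end{equation}
which obeys the constraint
\begin{equation}\label{con}
 a f(n)=2\sum_{j:\,n_j>0} n_j\,
 \frac{[f(n+e_j)-f(n)]\,[f(n)-f(n-e_j)]}{f(n+e_j)-f(n-e_j)},
\end{equation}
and which has the initial values
\begin{equation}\label{init}
 f(0)=0,\qquad f(e_j)=\alpha_j^{a}.
\end{equation}
For $a=1$ the solution is the lattice itself, $f(n)=z:=\sum_j n_j\alpha_j$.

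When all $|\alpha_j|=1$, the points $f(n)$ with $N:=n_1+\cdots+n_d$ even are the centres of
a pattern of circles, and those with $N$ odd are the points where the circles meet.
The case $d=2$, $\alpha_2=i\alpha_1$ is Bobenko's map $Z^a$ \cite{Bo,AB00}, an orthogonal
pattern in the sense of Schramm \cite{Sc}; constraints of the type (\ref{con}) go back to
Nijhoff \cite{Ni}. Two directions at any other angle give the patterns of \cite{Ag05a}.
Three directions give the hexagonal patterns of Bobenko and Hoffmann \cite{BH,AB03}, and
general $d$ gives the power function of Bobenko, Mercat and Suris on quasicrystallic rhombic
tilings \cite{BMS}. Immersion, embedding and rigidity of these patterns are studied in
\cite{AB00,Ag05a,AB03,Bu}. Their relation to the sixth Painlev\'e equation and to the
Garnier system is worked out in \cite{AHKM,JKMN}.

The basic analytic question is whether $f$ behaves like $z^a$ far from the origin.
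For the orthogonal square grid Agafonov and Bobenko \cite{AB00} conjectured that
\begin{equation}\label{ABconj}
 f(n)=\frac{\Gamma(1-a/2)}{\Gamma(1+a/2)}\Big(\frac z2\Big)^{a}\big\{1+O(N^{-2})\big\}.
\end{equation}
On the coordinate axes this is elementary, and Agafonov \cite{Ag05b} obtained partial
results along special lines. Bobenko and Its \cite{BI} proved (\ref{ABconj}) for the
orthogonal grid by a nonlinear steepest descent analysis of a matrix Riemann-Hilbert problem.
To our knowledge it has remained open for all the other patterns above. Our objective is
to prove it for all of them. In fact we obtain an expansion to every order in $N^{-2}$
(Theorem \ref{main}), which begins
\begin{equation}\label{first}
 f(n)=\frac{\Gamma(1-a/2)}{\Gamma(1+a/2)}\Big(\frac z2\Big)^{a}
 \left\{1+\frac{a(1-a^2)}{24}\,\frac{s_3}{z^3}+\frac{a(1-a_*^2)}{8\,zz^*}+O(N^{-4})\right\}.
\end{equation}
Here $s_3=\sum_j n_j\alpha_j^3$ and $z^*=\sum_j n_j/\alpha_j$, while $a_*=a$ for $N$ odd and
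$a_*=2-a$ for $N$ even. The error is uniform in $a$, in the direction of $n$, and in the
number and positions of the $\alpha_j$ within a compact subset of $\HH$.

Our starting point is the treatment of semi-classical weights by Forrester and Witte
\cite{FW}, which builds on Laguerre and Magnus \cite{Ma}. If a weight has a rational
logarithmic derivative, then certain Wronskians of its orthogonal polynomials and their
associated functions are determined by their values at the singular points. Bilinear
identities among these values are the discrete equations of the system, and a
Riemann-Hilbert problem characterises the solution. We apply this scheme to
\begin{equation}\label{weight}
 w(\lambda)=\lambda^{a/2+\sigma-1}\prod_{j=1}^d(\lambda-\alpha_j^2)^{-n_j},
 \qquad N=2m+\sigma,\quad \sigma\in\{0,1\}.
\end{equation}
It turns out that $f(n)$ is the squared norm of the monic orthogonal polynomial of degree
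$m$. Integer exponents are excluded in \cite{FW}, so we prove directly the identities
that we need.

In the orthogonal case, a link with orthogonal polynomials and the role of Bessel functions
at $\lambda=0,\infty$ are already in \cite{BI}. What allows us to treat all lattices is the
substitution $\lambda=\zeta^2$. It leads to a scalar integral equation on $(0,\infty)$ with
kernel
\begin{equation}\label{kernel}
 \frac{\cos(\pi a/2)}{\pi}\,\frac{E(t)}{t+\zeta},\qquad
 E(t)=\prod_{j=1}^d\Big(\frac{t-\alpha_j}{t+\alpha_j}\Big)^{n_j}.
\end{equation}
Kernels of this shape are familiar from the work of McCoy, Tracy and Wu \cite{MTW} on the
third Painlev\'e equation. The function $E$ is the discrete exponential, and integrating it
along a ray where it is small is Kenyon's device in the linear theory \cite{Ke}. Since
$|E|\le1$, the equation is a contraction for every $n$, and no deformation of contours is needed.

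In Section 2 we set up a rational interpolation problem and its scalar Riemann-Hilbert
problem. In Section 3 we show that it solves (\ref{cr})--(\ref{init}). A formal solution in
terms of Bessel functions is constructed in Section 4, and in Section 5 it is shown to be
asymptotic to the true one. Section 6 contains the consequences for circle patterns.

\section{Rational Interpolation and a Scalar Riemann-Hilbert Problem}

Put $\gamma=a/2\in(0,1)$ and $\Sigma=\CC\setminus(-\infty,0]$. Powers take their principal
values on $\Sigma$. For a function on $\Sigma$ that extends continuously to each side of the
open negative axis we write
\[
 [v](t)=v(te^{i\pi})-v(te^{-i\pi}),\qquad t>0 .
\]
The following maximum principle gives both uniqueness and stability.

\begin{lemma}\label{max}
Let $v$ be analytic in $\Sigma$ and continuous up to each side of the open negative axis,
with $|\zeta|^{1/2}v(\zeta)$ bounded. Suppose that
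\begin{equation}\label{maxhyp}
 |[v](t)|\le 2\theta\,\mu(t)\,|v(t)|+2\epsilon\,(1-\mu(t))\,t^{-1/2},\qquad t>0,
\end{equation}
where $0\le\theta<1$, $\epsilon\ge0$ and $0\le\mu\le1$. Then, with an absolute constant $C$,
\begin{equation}\label{maxcon}
 \int_{-\pi}^{\pi}|v(re^{i\varphi})|\,d\varphi\le C\epsilon\, r^{-1/2},\qquad r>0 .
\end{equation}
In particular $v=0$ if $\epsilon=0$.
\end{lemma}

\begin{proof}
Cauchy's formula on a keyhole contour gives
\begin{equation}\label{cauchy}
 v(\zeta)=-\frac1{2\pi i}\int_0^\infty\frac{[v](t)}{t+\zeta}\,dt .
\end{equation}
Let $B=\sup_{t>0}t^{1/2}|v(t)|$. By (\ref{maxhyp}),
$|[v](t)|\le2\max(\theta B,\epsilon)\,t^{-1/2}$. Since
$\int_0^\infty t^{-1/2}(t+s)^{-1}dt=\pi s^{-1/2}$ for $s>0$, we get
$B\le\max(\theta B,\epsilon)$. Hence $B\le\epsilon$ and $|[v](t)|\le2\epsilon t^{-1/2}$.
Insert this in (\ref{cauchy}) and rescale $t$ by $r$. The estimate follows because
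$t^{-1/2}|t+e^{i\varphi}|^{-1}$ is integrable over $(0,\infty)\times(-\pi,\pi)$.
\end{proof}

\begin{definition}
For $N=2m+\sigma\ge0$ with $\sigma\in\{0,1\}$, let $\cS_N$ be the space of pairs $(p,q)$ of
complex polynomials of degree at most $m$, with $p(0)=0$ if $\sigma=0$. The remainder of the
pair is
\[
 R(\lambda)=q(\lambda)\lambda^\gamma-p(\lambda),\qquad\lambda\in\Sigma .
\]
\end{definition}

The space $\cS_N$ has dimension $N+1$, and only the zero pair has $R\equiv0$.
Let $A$ be a list of $N$ points of $\HH$, with repetitions allowed, and put
\[
 \Omega_A(\lambda)=\prod_{\alpha\in A}(\lambda-\alpha^2),\qquad
 E(t)=E_A(t)=\prod_{\alpha\in A}\frac{t-\alpha}{t+\alpha}.
\]
Note that $|E(t)|\le1$ for $t>0$. We say that $(p,q)\in\cS_N$ \emph{interpolates on $A$} if
$R/\Omega_A$ is analytic in $\Sigma$.

\begin{proposition}\label{RHP}
If $(p,q)\in\cS_N$ interpolates on $A$, then
\begin{equation}\label{udef}
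 u(\zeta)=\zeta^{\sigma-1/2}\,
 \frac{q(\zeta^2)\zeta^{\gamma}-p(\zeta^2)\zeta^{-\gamma}}{\prod_{\alpha\in A}(\zeta-\alpha)}
\end{equation}
has the following properties.
\begin{enumerate}
\item It is analytic in $\Sigma$ and continuous up to each side of the open negative axis.
\item Its jump is
\begin{equation}\label{jump}
 [u](t)=-2i\cos(\pi\gamma)\,E(t)\,u(t),\qquad t>0 .
\end{equation}
\item It is $O(|\zeta|^{-1/2})$ at $0$ and $O(|\zeta|^{1/2})$ at $\infty$.
If $\deg q<m$, it is $O(|\zeta|^{-1/2})$ at $\infty$ as well.
\end{enumerate}
\end{proposition}

\begin{proof}
Call the numerator $S(\zeta)$. On $\HH$ it equals $\zeta^{-\gamma}R(\zeta^2)$, so it cancels
the zeros of the denominator. This proves (1). For (2) use
\[
 u(te^{\pm i\pi})=\mp i\,\frac{t^{\sigma-1/2}S(te^{\pm i\pi})}{\prod_{\alpha\in A}(t+\alpha)},
 \qquad S(te^{i\pi})+S(te^{-i\pi})=2\cos(\pi\gamma)S(t).
\]
At the origin $u$ is $O(|\zeta|^{1/2-\gamma})$ for $\sigma=1$ and $O(|\zeta|^{\gamma-1/2})$
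for $\sigma=0$. At infinity it is $O(|\zeta|^{\gamma-1/2})$, and
$O(|\zeta|^{-\gamma-1/2})$ if $\deg q<m$.
\end{proof}

\begin{proposition}\label{zeros}
The remainder of a non-zero pair in $\cS_N$ has at most $N$ zeros in $\Sigma$, counted with
multiplicity. If it has $N$ zeros, then $\deg q=m$.
\end{proposition}

\begin{proof}
Write $N$ of the zeros as $\alpha^2$ with $\alpha\in A$, and form $u$. If there is a further
zero $\beta^2$ with $\beta\in\HH$, then $v=u/(\zeta-\beta)$ is analytic in $\Sigma$ and
$O(|\zeta|^{-1/2})$, and
\[
 [v](t)=2i\cos(\pi\gamma)\,\frac{t-\beta}{t+\beta}\,E(t)\,v(t).
\]
Lemma \ref{max} with $\theta=|\cos\pi\gamma|$ and $\epsilon=0$ gives $v=0$, a contradiction.
If $\deg q<m$, the lemma applies in the same way to $u$ itself.
\end{proof}

\begin{corollary}\label{exist}
There is exactly one pair $(p_A,q_A)\in\cS_N$ which interpolates on $A$ and has $q_A$ monic
of degree $m$. The function $\rho_A=R_A/\Omega_A$ has no zeros in $\Sigma$, and
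$q_A(\alpha^2)\ne0$ for $\alpha\in A$.
\end{corollary}

\begin{proof}
Interpolation imposes $N$ linear conditions on $\cS_N$, so there is a non-zero solution.
Proposition \ref{zeros} shows that it has $\deg q=m$, that it is therefore unique up to a
factor, and that $\rho_A$ does not vanish. Suppose $q_A(\alpha^2)=0$ for some $\alpha\in A$.
Then $N\ge2$ and $p_A(\alpha^2)=0$. Division by $\lambda-\alpha^2$ gives a non-zero pair in
$\cS_{N-2}$ whose remainder has $N-1$ zeros, which is impossible.
\end{proof}

\begin{definition}
We denote by $f(A)$ the coefficient of $\lambda^m$ in $p_A$. Thus $f(A)$ is the value at
$\lambda=\infty$ of the rational interpolant $p_A/q_A$ of $\lambda^\gamma$.
\end{definition}

\section{Semi-classical Weights and the Isomonodromic Constraint}

We first relate $f(A)$ to the weight (\ref{weight}), which in the present notation is
$w=\lambda^{\gamma+\sigma-1}/\Omega_A$. Integrals are taken over a positively oriented simple
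closed curve in $\Sigma$ that surrounds the zeros of $\Omega_A$. Let
\[
 I_l=\det\Big[\frac1{2\pi i}\oint\lambda^{j+k}w(\lambda)\,d\lambda\Big]_{0\le j,k<l},
 \qquad I_0=1 .
\]

\begin{proposition}\label{OP}
The polynomial $q_A$ is the monic orthogonal polynomial of degree $m$ for $w$:
\begin{equation}\label{orth}
 \frac1{2\pi i}\oint\lambda^jq_A(\lambda)w(\lambda)\,d\lambda=\delta_{j,m}\,f(A),
 \qquad 0\le j\le m .
\end{equation}
Moreover $I_m\neq0$ and $f(A)=I_{m+1}/I_m$.
\end{proposition}

\begin{proof}
As $\rho_A$ is analytic, $q_Aw$ may be replaced in (\ref{orth}) by
$\lambda^{\sigma-1}p_A/\Omega_A$. The numerator here is a polynomial of degree at most
$N-m-1$, and the residue at infinity gives (\ref{orth}).

If $I_m=0$, some $q\ne0$ of degree less than $m$ is orthogonal to $1,\ldots,\lambda^{m-1}$.
Let $\tilde p$ be the Hermite interpolant, of degree less than $N$, of
$\lambda^{\gamma+\sigma-1}q$ at the zeros of $\Omega_A$. The same residue calculation shows
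that $\deg\tilde p\le N-m-1$. Then $(\lambda^{1-\sigma}\tilde p,q)\in\cS_N$ interpolates on
$A$, contrary to Proposition \ref{zeros}. The last formula is the usual expression for a
squared norm.
\end{proof}

Write $A\pm\alpha$ for the list with one copy of $\alpha$ added or removed. For two lists
define the Casoratian
\begin{equation}\label{cas}
 \{A,B\}=p_Bq_A-p_Aq_B=R_Aq_B-R_Bq_A .
\end{equation}

\begin{proposition}\label{bilinear}
For $\alpha\in\HH$,
\begin{align}
 \{A,A+\alpha\}&=[f(A+\alpha)-f(A)]\,\Omega_A,\label{bil:a}\\
 f(A+\alpha)-f(A)&=\rho_A(\alpha^2)\,q_{A+\alpha}(\alpha^2)\ne0.\label{bil:b}
\end{align}
For $\alpha\in A$ we have $f(A+\alpha)\ne f(A-\alpha)$ and
\begin{equation}\label{bil:c}
 \frac{[f(A+\alpha)-f(A)]\,[f(A)-f(A-\alpha)]}{f(A+\alpha)-f(A-\alpha)}
 =\alpha^{2\sigma}\rho_A(\alpha^2)\,q_A(\alpha^2).
\end{equation}
\end{proposition}

\begin{proof}
By the two forms in (\ref{cas}), $\{A,A+\alpha\}$ is a polynomial of degree at most $N$ which
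is divisible by $\Omega_A$. Comparing coefficients of $\lambda^N$ gives (\ref{bil:a}).
Divide by $\Omega_A$ and put $\lambda=\alpha^2$ in the second form. This gives (\ref{bil:b}),
whose right side is non-zero by Corollary \ref{exist}.

Similarly $\{A-\alpha,A+\alpha\}$ has degree at most $N-1+\sigma$ and is divisible by
$\lambda^\sigma\Omega_{A-\alpha}$. Hence it equals
$[f(A+\alpha)-f(A-\alpha)]\lambda^\sigma\Omega_{A-\alpha}$, and so
\[
 \alpha^{2\sigma}[f(A+\alpha)-f(A-\alpha)]=\rho_{A-\alpha}(\alpha^2)\,q_{A+\alpha}(\alpha^2)\neq0 .
\]
Combining this with (\ref{bil:b}) for $A$ and for $A-\alpha$ gives (\ref{bil:c}).
\end{proof}

For $n\in\ZZ_{\ge0}^d$ let $A(n)$ be the list in which $\alpha_j$ occurs $n_j$ times.

\begin{proposition}\label{ident}
The system (\ref{cr})--(\ref{init}) has a unique solution, namely $f(n)=f(A(n))$.
In particular $f$ is finite everywhere and takes different values at neighbouring points.
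\end{proposition}

\begin{proof}
The initial values are immediate from the cases $N=0,1$.

For (\ref{cr}), let the labels $0,1,2,3$ stand for $A$, $A+\alpha$, $A+\beta$,
$A+\alpha+\beta$. According to the parity of $N$, either $p_0(0)=p_3(0)=0$ or
$p_1(0)=p_2(0)=0$. In both cases $\{0,1\}\{2,3\}=\{0,2\}\{1,3\}$ at $\lambda=0$.
By (\ref{bil:a}) this says
\begin{equation}\label{crlin}
 \beta^2(f_1-f_0)(f_3-f_2)=\alpha^2(f_2-f_0)(f_3-f_1),
\end{equation}
which is (\ref{cr}).

For (\ref{con}) we use Laguerre's argument. Drop the subscript $A$. The equation
$\lambda(\lambda^\gamma)'=\gamma\lambda^\gamma$ implies
\[
 \Theta:=\gamma pq-\lambda(p'q-pq')=\lambda(qR'-q'R)-\gamma qR .
\]
The first form shows that $\Theta$ is a polynomial equal to
$\gamma f\lambda^{2m}+O(\lambda^{2m-1})$, and that $\Theta(0)=0$ if $\sigma=0$.
The second form shows that the rational function $\lambda^{\sigma-1}\Theta/\Omega$ has only
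simple poles, with residue $n_j\alpha_j^{2\sigma}\rho(\alpha_j^2)q(\alpha_j^2)$ at
$\alpha_j^2$. This function is $\gamma f/\lambda+O(\lambda^{-2})$ at infinity, so its
residues add up to $\gamma f$. By (\ref{bil:c}) this is (\ref{con}).

Finally, (\ref{con}) determines the values on each axis one after another, and
(\ref{crlin}) is a linear equation for $f_3$. That equation cannot hold for all $f_3$ when
$\alpha^2\ne\beta^2$ and $f_1\ne f_0$. Uniqueness follows by induction on $N$.
\end{proof}

\begin{remark}
Identities of the type (\ref{crlin}) between neighbouring rational approximants are classical
\cite{Wy}. For $d=2$ the weight has three finite singular points, which is the case that
leads to the sixth Painlev\'e system in \cite{FW}. This agrees with \cite{AHKM}.
\end{remark}

\section{Bessel Functions and the Formal Solution}

For large $N$ the coefficient $E(t)$ in (\ref{jump}) is negligible unless $t$ is of order at
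least $N$ or at most $1/N$. In each of these ranges it is close to an ordinary exponential,
and the jump condition is then solved by Bessel functions. For $0\le\nu\le1$ put
\begin{equation}\label{kl}
 k_\nu(x)=\sqrt{\frac{2x}{\pi}}\,e^xK_\nu(x),\qquad
 \ell_\nu(x)=-\sqrt{\frac{2x}{\pi}}\,e^x\,xK_\nu'(x)=(x+\tfrac12)k_\nu-xk_\nu',
\end{equation}
and let $\cN_\nu=\CC[x^2]\,k_\nu+\CC[x^2]\,\ell_\nu$.

We use two standard facts \cite[\S\S10.34, 10.40]{DLMF}. The first is the relation
\begin{equation}\label{Kcon}
 K_\nu(xe^{i\pi})+K_\nu(xe^{-i\pi})=2\cos(\pi\nu)K_\nu(x).
\end{equation}
The second is that, as $x\to\infty$ in a sector $|\arg x|\le\frac{3\pi}2-\delta$ and uniformly
in $\nu$, the functions $k_\nu$ and $\ell_\nu/x$ have asymptotic expansions in powers of
$1/x$. These have leading term $1$ and coefficients polynomial in $\nu^2$. The expansion of
$k_\nu$ can be differentiated, and begins
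\begin{equation}\label{hankel}
 k_\nu(x)\sim1+\frac{b_\nu}{x}+\frac{b_\nu(b_\nu-1)}{2x^2}+\cdots,\qquad
 b_\nu=\frac{4\nu^2-1}{8}.
\end{equation}

\begin{lemma}\label{bessel}
\begin{enumerate}
\item Every $g\in\cN_\nu$ satisfies
$g(xe^{i\pi})-g(xe^{-i\pi})=2i\cos(\pi\nu)\,e^{-2x}g(x)$.
\item In the above sector $|k_\nu(x)|+|\ell_\nu(x)|\le C_\delta|x|^{-1/2}(1+|x|)^{3/2}$,
uniformly in $\nu$.
\item Every polynomial is the polynomial part of the expansion at infinity of exactly one
element of $\cN_\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from (\ref{Kcon}), which also holds for $xK_\nu'$. For $|x|\ge1$, part (2)
follows from the expansions. As a function of $\log x$, the vector $(K_\nu,xK_\nu')$ solves a
linear system whose matrix has off-diagonal entries $1$ and $\nu^2+x^2$, and hence norm at
most $1+|x|^2$. Gronwall's inequality along rays shows that this vector is $O(|x|^{-1})$ for
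$|x|\le1$, which completes (2). Part (3) holds because $x^{2j}k_\nu$ and $x^{2j}\ell_\nu$
have leading terms $x^{2j}$ and $x^{2j+1}$.
\end{proof}

Set $\gamma^*=\gamma$ for $N$ odd and $\gamma^*=1-\gamma$ for $N$ even, so that
\begin{equation}\label{gstar}
 \cos\pi\gamma^*=(-1)^{N+1}\cos\pi\gamma .
\end{equation}
Introduce indeterminates $\eta$, of weight $1$, and $\tau_j,\tau_j^*$, of weight $j\ge1$. Let
\[
 T(x)=\sum_{j\ge1}\tau_jx^{2j+1},\qquad T^*(x)=\sum_{j\ge1}\tau^*_jx^{2j+1}.
\]
We work with formal series in these indeterminates whose coefficients are functions of $x$.
A subscript $j$ on such a series denotes its part of weight $j$.

\begin{proposition}\label{formal}
There are unique formal series $M$, $M^*$, with coefficients in $\cN_\gamma$,
$\cN_{\gamma^*}$ and with $M_0=k_\gamma$, $M_0^*=k_{\gamma^*}$, such that
\begin{equation}\label{GM}
 G=M\,e^{T}/H,\qquad G^*=M^*e^{T^*}/H^*
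\end{equation}
have expansions at infinity of the form
\[
 G\sim1+\sum_{i\ge1}g_i\,x^{-i},\qquad G^*\sim1+\sum_{i\ge1}g_i^*\,x^{-i},
\]
where
\begin{equation}\label{Hdef}
 H(x)=1+\sum_{i\ge1}g_i^*\,(\eta x)^i,\qquad H^*(x)=1+\sum_{i\ge1}g_i\,(\eta x)^i .
\end{equation}
If $M=\Pi_1(x^2)k_\gamma+\Pi_2(x^2)\ell_\gamma$, then the coefficients of $\Pi_1,\Pi_2$ are
polynomials in $\gamma$ for each parity of $N$. The same is true for $M^*$.
\end{proposition}

\begin{proof}
We use induction on the weight $j$. Since $\eta$ has weight $1$, the parts $H_j$ and $H_j^*$
are polynomials in $x$ determined by the parts of $G^*$ and $G$ of weight less than $j$.
Put $L=e^T/H$. Then $L_0=1$, the polynomials $L_1,\ldots,L_j$ are already known, and
\[
 G_j=M_j+\sum_{i<j}L_{j-i}M_i .
\]
By Lemma \ref{bessel}(3) exactly one choice of $M_j$ makes $G_j=O(1/x)$. It is found by
solving a unitriangular system with entries polynomial in $\gamma$. The starred quantities
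are treated in the same way.
\end{proof}

\begin{definition}
The polynomials $C_j$, of weight $j$, are defined by
\begin{equation}\label{Cdef}
 \frac{\Pi_1(0)-\gamma\Pi_2(0)}{\Pi_1(0)+\gamma\Pi_2(0)}=1+C_1+C_2+\cdots .
\end{equation}
\end{definition}

\begin{corollary}\label{C1}
We have $C_1=-a\,(b_\gamma\tau_1+b_{\gamma^*}\eta)$.
\end{corollary}

\begin{proof}
Here $L_1=\tau_1x^3-b_{\gamma^*}\eta x$. Write $k,\ell,b$ for $k_\gamma,\ell_\gamma,b_\gamma$.
By (\ref{kl}),
\begin{align*}
 -xk+\ell-\tfrac12k&=-xk',\\
 x^3k+(b-x^2)\ell+\tfrac12(x^2-3b)k&=(x^3-bx)k'+b(x-1)k,
\end{align*}
and both right sides are $O(1/x)$ by (\ref{hankel}). Therefore
\[
 M_1=b_{\gamma^*}\eta\,(\ell-\tfrac12k)+\tau_1\big[(b-x^2)\ell+\tfrac12(x^2-3b)k\big].
\]
So $\Pi_1(0)=1+\cdots$ and $\Pi_2(0)=b_{\gamma^*}\eta+b\tau_1+\cdots$, and the claim follows.
\end{proof}

\section{The Asymptotic Expansion}

Fix a compact set $\cK\subset\HH$ and an integer $J\ge0$. After enlarging $\cK$ we may assume
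that it is invariant under $\alpha\mapsto1/\alpha$. In this section $A$ is a list of $N\ge1$
points of $\cK$. The positive constants $c,C$, and all implied constants, depend only on
$\cK$ and $J$. Put
\begin{gather}
 z=\sum_{\alpha\in A}\alpha,\qquad z^*=\sum_{\alpha\in A}\alpha^{-1},\qquad
 \eta=\frac1{zz^*},\label{values:a}\\
 \tau_j=\frac{\sum_{\alpha\in A}\alpha^{2j+1}}{(2j+1)\,z^{2j+1}},\qquad
 \tau_j^*=\frac{\sum_{\alpha\in A}\alpha^{-2j-1}}{(2j+1)\,(z^*)^{2j+1}} .\label{values:b}
\end{gather}
Both $z$ and $z^*$ have real part at least $cN$ and modulus at most $CN$. Hence a monomial of
weight $j$ takes a value $O(N^{-2j})$. For a formal series $X$ we write $\tr{X}$ for the sum
of its parts of weight at most $J$, evaluated at (\ref{values:a}), (\ref{values:b}).

The local variables at $\zeta=\infty$ and $\zeta=0$ are
\[
 x=z/\zeta,\qquad x^*=z^*\zeta=1/(\eta x).
\]
For $|\arg\zeta|\le\pi$ they lie in a fixed sector of the kind used in Section 4.
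Our approximation to the solution of (\ref{jump}) is
\begin{equation}\label{U}
 U(\zeta)=\tr{G}(x)\,\tr{G^*}(x^*).
\end{equation}
It has property (1) of Proposition \ref{RHP}. By Lemma \ref{bessel}(2) and Proposition
\ref{formal} it is $O(|\zeta|^{-1/2})$ at $0$ and $O(|\zeta|^{1/2})$ at $\infty$, for each
fixed $A$. We let $\cE$ stand for any quantity bounded by $CN^{-2J-2}|x|(1+|x|)^C$.

\begin{lemma}\label{approx}
For $|\zeta|\ge1$ and $|\arg\zeta|\le\pi$,
\begin{equation}\label{app:a}
 \tr{G^*}(x^*)=\tr{H}(x)+\cE .
\end{equation}
For real $\zeta=t\ge1$,
\begin{equation}\label{app:b}
 |E(t)|\le e^{-cN/t},\qquad E(t)=e^{-2x}\tr{e^{-2T}}(x)+e^{-c|x|}\cE .
\end{equation}
\end{lemma}

\begin{proof}
For (\ref{app:a}) note that $|x^*|\ge c$. For $0\le j\le J$, expand $G_j^*$ through the power
$(x^*)^{-(J-j)}$. The terms so obtained add up to $\tr{H}(x)$. The remainders are
\[
 O\big(N^{-2j}|x^*|^{-(J-j+1)}\big)=O\big(N^{-2J-2}|x|^{J-j+1}\big).
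\]

The first part of (\ref{app:b}) follows from
$|t-\alpha|^2/|t+\alpha|^2=1-4t\,\Re\alpha/|t+\alpha|^2$. Note also that
$|e^{-2x}|\le e^{-c|x|}$ for real $t$. Let $t_0=2\max_{\cK}|\alpha|$. For $1\le t\le t_0$ we
have $|x|\ge cN$, so $\cE$ absorbs any fixed power of $N$ and the second part is trivial.
For $t\ge t_0$ the series $T(x)$ converges, and
\[
 E(t)=e^{-2x-2T(x)},\qquad T=O(N^{-2}|x|^3),\qquad T-\tr{T}=O(N^{-2J-2}|x|^{2J+3}).
\]
Apply Taylor's formula of order $J$ to $s\mapsto e^{-2x-2sT}$ on $[0,1]$. The modulus of this
function is at most $\max(|e^{-2x}|,|E(t)|)$, so the remainder is $e^{-c|x|}\cE$. The Taylor
polynomial of $e^{-2T}$ differs from $\tr{e^{-2T}}$ by $\cE$.
\end{proof}

\begin{proposition}\label{defect}
The defect $D(t)=[U](t)+2i\cos(\pi\gamma)E(t)U(t)$ satisfies
\begin{equation}\label{Dbound}
 \frac{t^{1/2}}{1+t}\,|D(t)|\le CN^{-2J-5/2}\,\big(1-|E(t)|\big),\qquad t>0 .
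\end{equation}
\end{proposition}

\begin{proof}
Let $t\ge1$, $x=z/t$ and $x^*=z^*t$. Recall that $G=ML$, where the parts of $L=e^T/H$ are
polynomials in $x$. By Lemma \ref{bessel}(1), the jump of $\tr{G}(z/\zeta)$ is
$-2i\cos(\pi\gamma)e^{-2x}\tr{M(x)L(-x)}$. Hence $D=-2i\cos(\pi\gamma)D_1+D_2$, where
\begin{align*}
 D_1&=e^{-2x}\tr{M(x)L(-x)}\,\tr{G^*}(x^*e^{i\pi})-E(t)\,\tr{G}(x)\,\tr{G^*}(x^*),\\
 D_2&=\tr{G}(xe^{i\pi})\,\big[\tr{G^*}(x^*e^{i\pi})-\tr{G^*}(x^*e^{-i\pi})\big].
\end{align*}
By Lemmas \ref{approx} and \ref{bessel}(2),
\[
 D_1=e^{-2x}\Big\{\tr{M(x)L(-x)}\tr{H(-x)}-\tr{e^{-2T(x)}}\tr{G(x)}\tr{H(x)}\Big\}
     +|x|^{-1/2}e^{-c|x|}\cE .
\]
Since $T$ is odd, we have the identity of formal series
\[
 M(x)L(-x)H(-x)=M(x)e^{-T(x)}=e^{-2T(x)}G(x)H(x).
\]
So the terms of weight at most $J$ in the braces cancel. Each remaining term contains a part
of positive weight from $H$ or $e^{-2T}$, and every such part is divisible by $x$.
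The braces are therefore $|x|^{-1/2}\cE$. With $y=N/t$, which is comparable to $|x|$, we get
\begin{equation}\label{D12}
 |D_1|\le CN^{-2J-2}\min(y^{1/2},y^{-1/2}).
\end{equation}

Next, $c/|x^*|\le|x|\le C|x^*|$, so Lemma \ref{bessel}(1),(2) gives
$|D_2|\le C|x^*|^Ce^{-c|x^*|}\le C(Nt)^{-2J-3}$. Thus $D_2$ also obeys (\ref{D12}).
Multiplying by $t^{-1/2}=N^{-1/2}y^{1/2}$ we obtain
\[
 \frac{t^{1/2}}{1+t}|D(t)|\le CN^{-2J-5/2}\min(y,1).
\]
By (\ref{app:b}), $1-|E(t)|\ge c\min(y,1)$. This proves (\ref{Dbound}) for $t\ge1$.

For $t\le1$ put $\tilde U(\zeta)=U(1/\zeta)$, and let $A^{-1}$ be the list of reciprocals.
We have $E_A(1/t)=(-1)^NE_{A^{-1}}(t)$, so by (\ref{gstar})
\[
 -D(1/t)=[\tilde U](t)+2i\cos(\pi\gamma^*)E_{A^{-1}}(t)\,\tilde U(t).
\]
This is the defect just estimated, with starred and unstarred quantities interchanged.
The weight $t^{1/2}/(1+t)$ is invariant under $t\mapsto1/t$, so the proof is complete.
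\end{proof}

The value $f(A)$ is a ratio of two coefficients of $u$ at infinity, one of which is
subdominant. The next lemma recovers both from the values of $u$ on a circle.

\begin{lemma}\label{extract}
Let $\psi(x)=P_1(x^2)x^{-\gamma}-P_2(x^2)x^{\gamma}$, with $P_1,P_2$ analytic on the closed
unit disc. For some $|\theta_0|\le\pi/2$ put
$\|\psi\|=\int_{\theta_0-\pi}^{\theta_0+\pi}|\psi(e^{i\theta})|\,d\theta$. Then, with an
absolute constant $C$,
\[
 |P_1(0)|\le\frac{C\|\psi\|}{\gamma},\qquad |P_2(0)|\le\frac{C\|\psi\|}{\gamma(1-\gamma)} .
\]
\end{lemma}

\begin{proof}
We have $\psi(xe^{-i\pi})-e^{i\pi\gamma}\psi(x)=2i\sin(\pi\gamma)\,x^\gamma P_2(x^2)$.
Integrating the modulus over $\theta_0<\arg x<\theta_0+\pi$ shows that the mean of $|P_2|$ on
the unit circle is at most $C\|\psi\|/\sin\pi\gamma$. As $\sin\pi\gamma\ge\gamma(1-\gamma)$,
the second bound follows. With $x=e^{i\theta}$ and $|\theta-\theta_0|<\pi$, the mean value
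property gives
\[
 2\pi P_1(0)=\int x^\gamma\psi(x)\,d\theta+\int P_2(x^2)\,(x^{2\gamma}-x^2)\,d\theta .
\]
Here $|x^{2\gamma}-x^2|\le3\pi(1-\gamma)$, and the first bound follows.
\end{proof}

\begin{theorem}\label{main}
Let $\cK\subset\HH$ be compact and $J\ge0$. There are $N_0$ and $C$, depending only on $\cK$
and $J$, with the following property. For all $0<a<2$ and all lists $A$ of $N\ge N_0$ points
of $\cK$,
\begin{equation}\label{expansion}
 f(A)=\frac{\Gamma(1-a/2)}{\Gamma(1+a/2)}\Big(\frac z2\Big)^a
 \Big\{1+\sum_{j=1}^JC_j+\varepsilon_J\Big\},\qquad|\varepsilon_J|\le CN^{-2J-2}.
\end{equation}
Here $C_j=O(N^{-2j})$ is the polynomial (\ref{Cdef}) evaluated at (\ref{values:a}),
(\ref{values:b}). In particular the discrete power function satisfies (\ref{ABconj}) and
(\ref{first}).
\end{theorem}

\begin{proof}
Let $u$ be the function (\ref{udef}) for the pair $(p_A,q_A)$. By Corollary \ref{exist},
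$u(1)\ne0$, so we can multiply $u$ by a constant to arrange $u(1)=U(1)$. Then
$v=(u-U)/(\zeta-1)$ is analytic in $\Sigma$ and $O(|\zeta|^{-1/2})$, and
\[
 [v](t)=2i\cos(\pi\gamma)\,\frac{t-1}{t+1}\,E(t)\,v(t)+\frac{D(t)}{t+1}.
\]
By Proposition \ref{defect}, Lemma \ref{max} applies with $\theta=|\cos\pi\gamma|$,
$\mu=|E|$ and $\epsilon=CN^{-2J-5/2}$. Take $r=|z|$, and take $N_0$ so large that
$|z|\ge2\max_\cK|\alpha|$. We obtain
\begin{equation}\label{uU}
 \int_{-\pi}^{\pi}|(u-U)(|z|e^{i\varphi})|\,d\varphi\le CN^{-2J-2}.
\end{equation}

On this circle $|x|=1$, and $T(x)$ converges with $T=O(N^{-2})$ and
$T-\tr T=O(N^{-2J-2})$. By (\ref{app:a}) and (\ref{GM}),
\[
 e^{-T(x)}U(\zeta)=\tr{M}(x)+O(N^{-2J-2}).
\]
Therefore the functions
\[
 \psi=x^{-1/2}e^{-x-T(x)}u,\qquad\psi_0=x^{-1/2}e^{-x}\tr{M}
\]
satisfy $\|\psi-\psi_0\|\le CN^{-2J-2}$, in the notation of Lemma \ref{extract} with
$\theta_0=\arg z$.

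Both functions have the form required in that lemma. Indeed
$e^{-x-T}=\prod_{\alpha\in A}[(1-\alpha/\zeta)/(1+\alpha/\zeta)]^{1/2}$, so $\psi$ is a
constant multiple of
\[
 \prod_{\alpha\in A}\Big(1-\frac{\alpha^2}{\zeta^2}\Big)^{-1/2}\,
 \zeta^{-2m}\big[q_A(\zeta^2)\zeta^\gamma-p_A(\zeta^2)\zeta^{-\gamma}\big],
 \qquad\zeta=z/x .
\]
Its coefficients therefore obey
\begin{equation}\label{ratio}
 P_2(0)=z^{-a}f(A)\,P_1(0).
\end{equation}
On the other hand $\psi_0=\sqrt{2/\pi}\,\big(\tr{\Pi_1}K_\gamma-\tr{\Pi_2}\,xK_\gamma'\big)$.
The function $K_\gamma$ is the sum of $\frac12\Gamma(\gamma)(x/2)^{-\gamma}$ and
$\frac12\Gamma(-\gamma)(x/2)^{\gamma}$, each multiplied by an entire function of $x^2$ equal
to $1$ at the origin. This gives the two coefficients of $\psi_0$, and Lemma \ref{extract}
applied to $\psi-\psi_0$ yields
\begin{align*}
 P_1(0)&=\frac{2^{\gamma}\,\Gamma(1+\gamma)}{\gamma\sqrt{2\pi}}
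   \Big\{\tr{\Pi_1(0)+\gamma\Pi_2(0)}+O(N^{-2J-2})\Big\},\\
 P_2(0)&=\frac{2^{-\gamma}\,\Gamma(1-\gamma)}{\gamma\sqrt{2\pi}}
   \Big\{\tr{\Pi_1(0)-\gamma\Pi_2(0)}+O(N^{-2J-2})\Big\}.
\end{align*}
The errors are uniform in $\gamma$ because the two prefactors are comparable to $1/\gamma$ and
$1/[\gamma(1-\gamma)]$. Both braces are $1+O(N^{-2})$. After increasing $N_0$ we may divide,
and (\ref{ratio}) and (\ref{Cdef}) give (\ref{expansion}). The last assertion follows from
Proposition \ref{ident} and Corollary \ref{C1}, since $\tau_1=s_3/(3z^3)$ and $a_*=2\gamma^*$.
\end{proof}

\begin{remark}
On an axis (\ref{con}) has the explicit solution
\[
 f\big((2m+1)e_j\big)=\alpha_j^a\,\frac{(1+\gamma)_m}{(1-\gamma)_m},\qquad
 f(2me_j)=\alpha_j^a\,\frac{m\,(1+\gamma)_{m-1}}{(1-\gamma)_m}.
\]
By Stirling's series, the relative corrections to (\ref{ABconj}) are $a(1-a^2)/(6N^2)$ for
$N$ odd and $a(a-1)(2-a)/(6N^2)$ for $N$ even. These agree with (\ref{first}).
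\end{remark}

\section{Applications to Circle Patterns}

\subsection{Hexagonal and Quasicrystallic Patterns}

Multiplying all the $\alpha_j$ by $e^{i\theta}$ leaves (\ref{cr}) and (\ref{con}) unchanged
and multiplies the initial values by $e^{ia\theta}$. It also leaves $\eta,\tau_j,\tau_j^*$
unchanged. So the directions need only lie in some open half-plane.

\begin{corollary}\label{patterns}
Let $\alpha_j=e^{i\theta_j}$ with $\theta_1<\cdots<\theta_d\le\theta_1+\pi-\delta$, and take
$f(e_j)=e^{ia\theta_j}$ and $\arg z\in[\theta_1,\theta_d]$. Then (\ref{expansion}) holds with
constants depending only on $\delta$ and $J$. In particular, as $N\to\infty$,
\[
 f(n)=\frac{\Gamma(1-a/2)}{\Gamma(1+a/2)}\Big(\frac z2\Big)^{a}
 \left\{1+\frac{a(1-a^2)}{24}\,\frac{s_3}{z^3}+\frac{a(1-a_*^2)}{8|z|^2}+O(|z|^{-4})\right\}.
\]
\end{corollary}

\begin{proof}
Rotate the directions so that they lie symmetrically about the positive axis, and apply
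Theorem \ref{main}. Here $z^*=\bar z$, and $|z|$ is comparable to $N$.
\end{proof}

The case $d=3$ covers the hexagonal patterns of \cite{BH,AB03}, for all intersection angles.
On a quasicrystallic tiling with edges $\pm\alpha_1,\ldots,\pm\alpha_d$, the power function of
\cite{BMS} is assembled from solutions on orthants, each belonging to $d$ consecutive edge
directions. Such directions lie in an open half-plane, so the corollary applies on every
orthant. Consequently, when the tiling is shrunk to mesh $h$, the rescaled maps converge to
$z^a$ at the rate $O(h^2)$ on compact sets away from the origin. The amplitude in
(\ref{ABconj}) is the same for every tiling, and the tiling first shows itself through $s_3$.

\begin{remark}
The constants do not depend on $d$, so the number of directions may grow with $N$.
We make no claim about uniformity as $\delta\to0$, where the rhombi degenerate.
\end{remark}

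\subsection{The Square Grid}

For two directions at an arbitrary angle, Corollary \ref{patterns} gives the asymptotics of
the patterns of \cite{Ag05a}. In the orthogonal case $s_3=\bar z$, and we obtain the following
sharpening of the theorem of \cite{BI}.

\begin{corollary}
With $z=n_1+in_2$, uniformly for $0<a<2$ as $|z|\to\infty$,
\[
 Z^a(n_1,n_2)=\frac{\Gamma(1-a/2)}{\Gamma(1+a/2)}\Big(\frac z2\Big)^{a}
 \left\{1+\frac{a(1-a^2)}{24}\,\frac{\bar z}{z^3}+\frac{a(1-a_*^2)}{8|z|^2}
 +O(|z|^{-4})\right\}.
\]
\end{corollary}

The correction is effective even next to the origin. For $N=2$ the interpolation problem gives
$f=(\alpha_1^2-\alpha_2^2)/(\alpha_1^{2-a}-\alpha_2^{2-a})$, so that
$|Z^{1/2}(1,1)|=1/\sin(3\pi/8)\approx1.0824$. The leading term gives $1.1369$, and the
corrected formula gives $1.0836$.

\subsection{Radii of the Circles}

For $N$ even, the circle centred at $f(n)$ passes through the neighbouring points
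$f(n+e_j)$, so its radius is $|f(n+e_j)-f(n)|$.

\begin{corollary}
In the setting of Corollary \ref{patterns}, fix $a$ and let $N\to\infty$ through even values.
Then
\[
 f(n+e_j)-f(n)=\frac{\Gamma(1-a/2)}{\Gamma(a/2)}\Big(\frac z2\Big)^{a-1}\alpha_j
 \Big\{1+i(a-1)\,\Im\frac{\alpha_j}{z}+O(|z|^{-2})\Big\}.
\]
In particular the radius is
\[
 \frac{\Gamma(1-a/2)}{\Gamma(a/2)}\Big(\frac{|z|}2\Big)^{a-1}\big\{1+O(|z|^{-2})\big\}.
\]
\end{corollary}

\begin{proof}
Let $F(z)$ denote the leading term in (\ref{ABconj}). Then
\[
 F(z+\alpha_j)-F(z)=F'(z)\alpha_j\Big\{1+\frac{(a-1)\alpha_j}{2z}+O(|z|^{-2})\Big\}.
\]
In passing from $n$ to $n+e_j$ the parity changes from even to odd, so $C_1$ increases by
$a(1-a)/(2|z|^2)+O(|z|^{-3})$. This contributes
$F'(z)\alpha_j\{(1-a)\bar\alpha_j/(2\bar z)+O(|z|^{-2})\}$. Adding the two contributions
gives the result.
\end{proof}

\subsection{The Limiting Map $z^2$}

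At $a=2$ the system (\ref{cr})--(\ref{init}) degenerates, and the discrete $z^2$ is defined
by a renormalised limit \cite{AB00,BH}. Because Theorem \ref{main} is uniform in $a$, it
survives this limit.

\begin{corollary}
For $N\ge N_0$ the limit $Z^2(n)=\lim_{a\uparrow2}f(n)/\Gamma(1-a/2)$ exists, and
\[
 Z^2(n)=\frac{z^2}{4}-\frac{s_3}{16z}+\frac{\chi\,z}{16z^*}+O(N^{-2}),
 \qquad\chi=\begin{cases}1,&N\text{ even},\\-3,&N\text{ odd}.\end{cases}
\]
\end{corollary}

\begin{proof}
The moments of $w$ are entire in $a$, so by Proposition \ref{OP} the quotient
$f(n)/\Gamma(1-a/2)$ is meromorphic in $a$. By Theorem \ref{main} it stays bounded as
$a\uparrow2$, and hence has a limit. Now let $a\uparrow2$ in (\ref{first}).
\end{proof}

\end{document}
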